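# The Straight Flush Conjecture is false, and Sakuma's bound extends to any number of axes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an infinite family of simple Majorana algebras in which products of two Miyamoto involutions take all the orders 2, 3, 4, 5, 6, but which do not embed in the Monster algebra. This disproves Ivanov's Straight Flush Conjecture. We then prove that, in any vertex operator algebra of moonshine type, the Miyamoto involutions of $n$ Ising vectors generate a group whose order is bounded in terms of $n$ alone. The case $n=2$ is due to Sakuma.

## 1. Introduction

Majorana theory [Iv] axiomatises the action of the Monster on its 196884-dimensional algebra. It starts from the Norton–Sakuma theorem [Sa, IPSS]: two axes generate one of nine algebras, and all nine occur in the Monster algebra. Later work has mostly treated one group at a time, recently $A_6$ with shape $(2B,3A,5A)$ [FM]. Two general questions lie behind this programme.

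The first is whether the Monster contains every sufficiently rich example. Ivanov made this precise as follows (see [FIM, §1]).

**Straight Flush Conjecture.** *Suppose $A$ is an indecomposable Majorana algebra in which, for every $i\in\{2,3,4,5,6\}$, some product of two Miyamoto involutions has order $i$. Then $A$ embeds into the Monster algebra.*

Franchi, Ivanov and Mainardis [FIM] verified the conjecture for the $2A$-Majorana representations of $A_{12}$ and of the Harada–Norton group. Infinite families outside the Monster are known, for example [CL], but those known to me miss one of the five orders.

**Theorem A.** *For $m\ge3$, let $G_m$ be the index-two subgroup of $S_5\wr S_m$ in which the signs of the $m$ components multiply to $1$. Then $G_m$ has a Majorana representation on a finite-dimensional simple algebra $V_m$, in which products of two Miyamoto involutions take all the orders $2,3,4,5,6$. For $m\ge4$ there is no injective algebra homomorphism from $V_m$ to the Monster algebra.*

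So the conjecture is false, and no finite list of finite-dimensional algebras can replace the Monster algebra in it. The examples come from vertex operator algebras (VOAs). They satisfy Norton's inequality and all the supplementary axioms on $2A$ pairs and odd axes.

The second question is whether Sakuma's finiteness survives for more than two axes. It does when all products of two involutions have order at most 3 [CH], and there are partial results for three axes [Wh, MSW]. I know of no previous general bound, even for three axes.

**Theorem B.** *There is a function $f$ such that, in every VOA of moonshine type, the Miyamoto involutions of any $n$ Ising vectors generate a group of order at most $f(n)$.*

The proof also gives a Burnside-type theorem for abstract Majorana algebras.

**Theorem C.** *Suppose $G$ has a Majorana representation, possibly of infinite dimension, in which each axis lies in only finitely many pairs of type $3C$ or $5A$. Then $G$ is locally finite.*

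Theorem B is proved by compactness. It gives no explicit $f$, and it does not bound the dimension of the algebra generated. I do not know whether the restriction in Theorem C can be removed. No proof uses a computer or the classification of finite simple groups.

## 2. Background

### Majorana algebras

Let $A$ be a commutative real algebra with an inner product satisfying $(uv,w)=(u,vw)$. An *axis* is an idempotent $a$ with $(a,a)=1$ such that:

- multiplication by $a$ is semisimple, with eigenvalues in $\{1,0,\frac14,\frac1{32}\}$;
- the 1-eigenspace is $\mathbb Ra$;
- the eigenspaces obey the Monster fusion law.

The Miyamoto involution $\tau_a\in\operatorname{Aut}A$ negates the $\frac1{32}$-eigenspace. Negating the $\frac14$-eigenspace gives an automorphism $\sigma_a$ of the fixed algebra of $\tau_a$. We call $A$ a *Majorana algebra* if it is generated by axes and satisfies Norton's inequality $(u^2,v^2)\ge|uv|^2$.

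By the Norton–Sakuma theorem, two distinct axes $a_0,a_1$ have one of the following types $NL$.

| type | 2A | 2B | 3A | 3C | 4A | 4B | 5A | 6A |
|---|---|---|---|---|---|---|---|---|
| $256\,(a_0,a_1)$ | 32 | 0 | 13 | 4 | 8 | 4 | 6 | 5 |

Let $\mathcal S$ be the set of these inner products together with $1$. The images of $a_0,a_1$ under $\langle\tau_{a_0},\tau_{a_1}\rangle$ are $N$ axes $a_i$, $i\in\mathbb Z/N$. They satisfy $\tau_{a_i}a_j=a_{2i-j}$, and $(\tau_{a_0}\tau_{a_1})^N=1$. The algebras of types $3A,4A,5A$ have one further basis vector, the *odd axis*, which is the same for all pairs $(a_i,a_{i\pm1})$. We use these entries of the multiplication tables, which are reproduced in [FM].

- **2A:** $a_0a_1=\frac18(a_0+a_1-c)$, where the *third axis* $c$ is an idempotent of norm 1. The algebra is symmetric in $a_0,a_1,c$, and $\sigma_{a_0}a_1=c$.
- **2B:** $a_0a_1=0$.
- **3C:** $a_0a_1=\frac1{64}(a_0+a_1-a_{-1})$.
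- **4A:** the pairs $(a_i,a_{i+2})$ have type $2B$. The odd axis is the idempotent $a_0+a_1+\frac13(a_2+a_3)-\frac{64}3a_0a_1$.
- **4B:** the pairs $(a_i,a_{i+2})$ have type $2A$, with the same third axis.
- **5A:** $a_0(a_1+a_2+a_3+a_4)=\frac3{32}a_0$.
- **6A:** the pairs $(a_i,a_{i+3})$ have type $2A$. The pairs $(a_i,a_{i+2})$ have type $3A$, all with the same odd axis.

Let $V$ be a Majorana algebra, and let $G\le\operatorname{Aut}V$ be generated by a normal set $T$ of involutions. A *Majorana representation* of $G$ is an equivariant map $t\mapsto a_t$ from $T$ to a generating set of axes, such that $\tau_{a_t}=t$ and:

- **(R1)** $(a_t,a_{t'})$ has type $2A$ if and only if $tt'\in T$, and then its third axis is $a_{tt'}$.
- **(R2)** In types $3A,4A,5A$, the odd axis of $(a_t,a_{t'})$ depends only on $tt'$.

This is the definition of [FIM], for faithful actions.

### Vertex operator algebras

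A real VOA $U=\bigoplus_{n\ge0}U_n$ has *moonshine type* if $U_0=\mathbb R\mathbf 1$, $U_1=0$, and its invariant form is positive definite. As usual, each $U_n$ is finite-dimensional. Give $U_2$ the product $uv=\frac14u_{(1)}v$ and the form $(u,v)\mathbf 1=u_{(3)}v$. The following facts are standard [Mi, Sa, Iv].

- The product is commutative, the form is associative, and Norton's inequality holds.
- A nonzero $p\in U_2$ is idempotent exactly when $p/2$ is a Virasoro vector, and then its central charge is $(p,p)/2$. By unitarity [FQS], $(p,p)\ge1$.
- The idempotents of norm 1 are the vectors $2e$ with $e$ an Ising vector. They are axes, and $\tau_{2e}$ is the restriction of Miyamoto's automorphism $\tau_e$ of $U$.

The Monster algebra is $V^\natural_2$. Its identity has squared norm $48$.

## 3. Proof of Theorem A

Lam, Yamada and Yamauchi [LYY] realised the Norton–Sakuma algebras by twisting an Ising vector with elements of a torus of $E_8$; see also [CL]. We twist by a nonabelian subgroup of $E_8$ instead. It is the whole centraliser of another subgroup, and that subgroup removes the weight-one space.

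### 3.1. The ambient VOA

Let $W$ be the compact real form of the $E_8$ lattice VOA. It has a positive definite invariant form [DL]. It is generated by the compact Lie algebra $\mathfrak g=W_1$ at level one, and the compact group $E_8$ acts on it.

The nilpotent orbit $E_8(a_7)$ is distinguished and has component group $S_5$ [CM, §8.4]. Equivalently, the centraliser in $E_8(\mathbb C)$ of the corresponding $\mathfrak{sl}_2$ is a finite group $H\cong S_5$. After conjugation, the compact group $E_8$ contains $H$ and a connected subgroup $C$ commuting with $H$, such that
$$\mathfrak s:=\operatorname{Lie}C\cong\mathfrak{su}_2,\qquad \mathfrak g^C=0 .$$
Let $C$ act diagonally on $W^{\otimes m}$. Then
$$U=(W^{\otimes m})^C$$
has moonshine type, and $H\wr S_m$ acts on it.

View $H\wr S_m$ as a permutation group on $m$ blocks of five points. A *transposition* will always mean a transposition inside one block. Define:

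- $T_1$, the set of involutions that interchange two blocks and fix all other points;
- $T_2$, the set of products of two disjoint transpositions.

Then $|T_1|=60m(m-1)$, and $T=T_1\cup T_2$ is a normal set generating $G_m$.

### 3.2. The axes

Write $\mathfrak g_i$ and $\omega_i$ for the weight-one space and conformal vector of the $i$-th factor. Below, dual bases are taken for the invariant form in which roots have squared length 2.

**Axes for $T_1$.** Let $t$ interchange blocks $i$ and $j$. Subtract from $\omega_i+\omega_j$ the Sugawara vector of the level-two algebra $\{x+tx:x\in\mathfrak g_i\}$. This gives the coset vector [GKO]
$$e_t=\tfrac1{32}(\omega_i+\omega_j-\Omega_t),\qquad \Omega_t=\sum_r (x_r)_{(-1)}\,tx^r,$$
where $x_r,x^r$ are dual bases of $\mathfrak g_i$. It is $C$-invariant and has central charge $16-\frac{31}2=\frac12$.

Its zero mode acts as $0$ on $x+tx$ and on the other $\mathfrak g_l$. It acts as $1-\frac{30}{32}=\frac1{16}$ on $x-tx$. These vectors generate $W^{\otimes m}$, so $\tau_{e_t}=t$. Put $a_t=2e_t\in U_2$.

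Let $\chi$ be the character of $H$ on $\mathfrak g$. For $t,t'\in T_1$, the formula for $e_t$ gives
$$256\,(a_t,a_{t'})=\begin{cases}8+\chi(h)&\text{if they move the same two blocks,}\\ 4&\text{if they move exactly one common block,}\\ 0&\text{otherwise.}\end{cases}\tag{1}$$
Here $h\in H$ is the component of $tt'$ in either of the two blocks.

The map $t\mapsto a_t$ is equivariant and injective. So the number $N$ in the type of $(a_t,a_{t'})$ is the order of $tt'$. A transposition $p\in H$ is the cube of an element of order 6. The table for $6A$ and (1) therefore give $\chi(p)=24$.

Thus $\mathfrak g^p$ has dimension 136, and so $\mathfrak g^p=\mathfrak a_p\oplus\mathfrak e_7$, where $\mathfrak a_p$ is a root $\mathfrak{su}_2$, of level one. The element $p$ is the central involution of the corresponding $SU(2)$. Its $(-1)$-eigenspace on $\mathfrak g_{\mathbb C}$ is a sum of spin-$\frac12$ modules for $\mathfrak a_p$.

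**Axes for $T_2$.** The projection $\pi_p:\mathfrak s\to\mathfrak a_p$ is nonzero, because $\mathfrak g^C=0$. Hence it is an isomorphism. Define $\mathfrak a_p$ and $\pi_p$ in this way for the transpositions of every block. Since $H$ centralises $\mathfrak s$, we have $g\pi_p=\pi_{gpg^{-1}}$ for all $g\in H\wr S_m$.

If $p,q$ are disjoint transpositions, it follows that $q$ fixes $\mathfrak a_p$ pointwise, and conversely. So $\mathfrak a_p$ and $\mathfrak a_q$ are distinct simple ideals of the Lie algebra fixed by $p$ and $q$. Hence they commute.

Let $\omega_p$ be the Sugawara vector of $\mathfrak a_p$. The coset vector for the diagonal $(\pi_p+\pi_q)\mathfrak s$ is
$$e_{pq}=\tfrac14(\omega_p+\omega_q-\Omega_{pq}),\qquad \Omega_{pq}=\sum_r(\pi_py_r)_{(-1)}\pi_qy^r,$$
where $y_r,y^r$ are dual bases of $\mathfrak s$. It is $C$-invariant, of central charge $2-\frac32=\frac12$.

In a tensor product of two level-one $\mathfrak{su}_2$-modules, the coset weights lie in $\frac1{16}+\mathbb Z$ if exactly one factor has half-integral spin, and in $\frac12\mathbb Z$ otherwise [GKO]. Therefore $\tau_{e_{pq}}=pq$. Put $a_{pq}=2e_{pq}$.

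Let $V_m\subseteq U_2$ be generated by the $a_t$, $t\in T$. It is a finite-dimensional Majorana algebra. The centraliser of $T_1$ in $H\wr S_m$ is trivial, so $G_m$ acts faithfully on $V_m$. All the orders $2,\dots,6$ occur as orders of $tt'$ with $t,t'\in T_1$, because they occur in $S_5$.

### 3.3. Verification of (R1)

There are three kinds of four-group whose involutions all lie in $T$.

**(i) $\{pq,qr,pr\}$, with $p,q,r$ disjoint transpositions.** Call the axes $a,b,c$. The coset vector of the triple diagonal in $\mathfrak a_p\oplus\mathfrak a_q\oplus\mathfrak a_r$ equals $\frac45(e_{pq}+e_{qr}+e_{pr})$. All three Ising vectors lie in this coset, so $\frac45(a+b+c)$ acts as the identity on $a,b,c$. Thus $a(b+c)=\frac14a$, and cyclically. Solving gives $ab=\frac18(a+b-c)$.

**(ii) $\{t,t',pq\}$, with $t\in T_1$, $q=p^t\neq p$ and $t'=tpq$.** By (1), the axes $a=a_t$ and $a'=a_{t'}$ have type $2A$. Let $c$ be their third axis. The formulas for the Ising vectors give
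$$(a_{pq},a)=(a_{pq},a')=\tfrac1{32}\left(\tfrac12+\tfrac12+3\right)=\tfrac18 .$$

The vector $a-a'$ is a multiple of the part of $\Omega_t$ coming from the $(-1)$-eigenspace of $p$. It is primary of weight $\frac14$ for each of $\mathfrak a_p$ and $\mathfrak a_q$, and it is invariant under their diagonal. So it has $e_{pq}$-weight $\frac12$, that is, $a_{pq}(a-a')=\frac14(a-a')$.

Now take the inner product of $a_{pq}$ with $(a-a')^2=\frac34(a+a')+\frac14c$. This gives $\frac7{16}=\frac3{16}+\frac14(a_{pq},c)$. Hence $(a_{pq},c)=1$ and $c=a_{pq}$.

**(iii) $\{(12)(34),(14)(23),(13)(24)\}$ in one block.** Take a transposition $r$ in another block. The elements $(12)(34)$, $(13)r$, $(14)(23)$, $(24)r$ index the four axes of a dihedral algebra. By (i), the second and fourth have type $2A$ with third axis $a_{(13)(24)}$. So the algebra has type $4B$, and the same holds for the first and third.

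Every other commuting pair in $T$ has product outside $T$, and is of one of two kinds.

- The supports are disjoint. Then the two axes come from commuting current algebras, so they are orthogonal.
- The pair is $(t,t^d)$, where $t\in T_1$ and $d\in T_2$ is supported in one block moved by $t$. Then $(d,d^t)$ has type $2B$. So $(t,d)$ has type $4A$, and $(t,t^d)$ has type $2B$.

This proves (R1).

### 3.4. Verification of (R2)

Let $\rho=tt'$ come from a pair of type $3A$, $4A$ or $5A$. The axes $a_i$ of this pair are indexed by the coset $t\langle\rho\rangle$. We need only compare different cosets for the same $\rho$. The possibilities are as follows.

- If $t,t'\in T_1$, then by (1) they move the same blocks. So $\rho=kk'$ is a product of two $N$-cycles in those blocks.
- If $t,t'\in T_2$, then $\rho$ has cycle type $3$, $3^2$ or $5$. Indeed, a product of order 4 has its square in $T_2$, and so has type $4B$.
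- Otherwise $\rho$ interchanges two blocks, so $N=4$.

For $\rho$ of cycle type $5$, $5^2$ or $4^2$ there is only one coset. This is because exactly five bitranspositions invert a 5-cycle, and 4-cycles and 5-cycles generate their own centralisers in $S_5$. Three cases remain.

**$\rho$ is a 3-cycle.** The cosets are $\{pq:\operatorname{supp}p\subset\operatorname{supp}\rho\}$, one for each transposition $q$ disjoint from $\rho$. If $q,q'$ are disjoint, their two cosets form one algebra of type $6A$, so they have the same odd axis. The unique such $q$ in the block of $\rho$ is disjoint from all the others.

**$\rho=kk'$ has cycle type $3^2$.** There are cosets in both $T_1$ and $T_2$. Take any $t\langle\rho\rangle\subseteq T_1$ and $d\langle\rho\rangle\subseteq T_2$. Replacing $d$ by $d\rho$ if necessary, assume that $d$ does not commute with $t$. Then $(td)^2$ is a nontrivial element of $\langle k,k'\rangle$ inverted by $t$, so it is $\rho^{\pm1}$. Again the two cosets form one algebra of type $6A$. Hence all the cosets have the same odd axis.

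**$\rho=td$, with $t\in T_1$ and $d=pq$.** Type $4A$ means that $p,q,p^t,q^t$ are disjoint. Their product is $\rho^2$. In any other such factorisation $\rho=t'd'$, the element $d'$ contains one of $p,p^t$ and one of $q,q^t$. So the only other coset is $tc\langle\rho\rangle$, where $c=pp^t$.

By (R1), $\sigma_{a_c}$ maps $a_t,a_d$ to $a_{tc},a_{dc}$. It remains to show that it fixes the odd axis $v$ of $(a_t,a_d)$. The pair $(tc,d)$ also has type $4A$, so
$$(a_c,a_ta_d)=(a_ca_t,a_d)=\tfrac18\left(\tfrac18+\tfrac1{32}-\tfrac1{32}\right)=\tfrac1{64}.$$
Hence $(a_c,v)=\frac83\cdot\frac18-\frac{64}3\cdot\frac1{64}=0$. As $v$ is idempotent, $(v,a_cv)=0$. Multiplication by $a_c$ is positive semidefinite, so $a_cv=0$ and $\sigma_{a_c}v=v$.

This proves (R2).

### 3.5. Simplicity and non-embedding

By (i) and (ii), the axes $a_t$ with $t\in T_1$ generate $V_m$. By (1), their non-orthogonality graph is connected. If $I$ is an ideal, so is $I^\perp$, and $V_m=I\oplus I^\perp$. Each axis lies in one summand, because its 1-eigenspace is a line. By connectedness the generators all lie in the same summand. So $V_m$ is simple.

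Suppose $\varphi:V_m\to V_2^\natural$ is an injective algebra homomorphism. The eigenspaces of an axis are orthogonal for every associative form. Thus $(\varphi a,\varphi b)=(a,b)\,|\varphi a|^2$ for axes $a,b$. By connectedness, $\lambda=|\varphi a_t|^2$ is constant on $T_1$. Also $\lambda\ge1$, since $\varphi a_t$ is a nonzero idempotent.

In (1), the elements $h$ of cycle types $2,2^2,3,4,5,3{\cdot}2$ give the types $2A,2B,3A,4A,5A,6A$. Each row of the Gram matrix of $T_1$ therefore has sum
$$R=\frac{256+10\cdot32+20\cdot13+30\cdot8+24\cdot6+20\cdot5+240(m-2)\cdot4}{256}=\frac{15(8m-5)}{32}.$$
Let $z=\sum_{t\in T_1}\varphi a_t$. Its inner product with the identity is $\lambda|T_1|$, and $|z|^2=\lambda|T_1|R$. The Cauchy–Schwarz inequality gives
$$48\ \ge\ \frac{\lambda|T_1|}{R}\ \ge\ \frac{128\,m(m-1)}{8m-5}\ >\ 16(m-1).$$
Hence $m\le3$. ∎

## 4. Infinite finitely generated sets of axes

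In this section $A$ is any commutative real algebra with an associative inner product. Let $\mathcal A$ be a set of axes that is invariant under its Miyamoto involutions and contains the third axis of each of its $2A$ pairs. We work in the Hilbert space completion of $A$. Multiplication by an axis extends to it as a bounded operator.

A *system* is a subset $X\subseteq\mathcal A$ invariant under $G_X=\langle\tau_a:a\in X\rangle$. It is *finitely generated* if it is the smallest system containing some finite set. Equivalently, $G_X$ is finitely generated and has finitely many orbits on $X$.

By Dicman's lemma, a group generated by a normal set of $r$ involutions has order bounded in terms of $r$. So a finitely generated system $X$ is finite exactly when $G_X$ is finite.

### 4.1. Weak limits

The key point is that inner products of axes take only finitely many values. The following lemma is close to ideas in [BIT].

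**Lemma 1.** *Let a group $G$ act isometrically on a Hilbert space which is the closed span of an invariant set $X$. Suppose inner products on $X$ take finitely many values. Let $\Sigma$ be the weak operator closure of $G$. Then every $w\in\Sigma$ is a partial isometry, and the projections in $\Sigma$ commute. In particular,*
$$|(u,wv)|\le|w^*u|\,|wv|.\tag2$$

*Proof.* The set $\Sigma$ is a compact semigroup of contractions, closed under adjoints. For $a,b\in X$ and $w\in\Sigma$, the number $(a,wb)$ lies in the given finite set.

If $w\in\Sigma$ is positive, the moments $(a,w^na)$ take finitely many values. So the spectral measure of each $a\in X$ is supported on $\{0,1\}$, and $w$ is a projection.

In particular $w^*w$ is a projection for every $w\in\Sigma$. So $w=ww^*w$, which gives (2). If $f,f'\in\Sigma$ are projections, then $ff'f$ is a projection too, and this forces $ff'=f'f$. ∎

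A *limit point* of $X$ is a weak limit $y$ of a sequence of distinct $a_i\in X$. Passing to a subsequence, we can arrange that $(a_i,a_j)=|y|^2$ for all $i\ne j$.

We use the Jacobs–de Leeuw–Glicksberg theorem [dLG]: *for a group of isometries of a Hilbert space, the orthogonal projection onto the vectors with relatively compact orbit lies in the weak operator closure of the group.*

Write $P_X$ for this projection for the group $G_X$. It commutes with $G_X$, and it does not change on passing to a subgroup of finite index. If $X$ is finitely generated, the set $P_XX$ is relatively compact and has inner products in $\mathcal S$. Hence it is finite.

**Proposition 2.** *Every infinite finitely generated system contains an infinite finitely generated system $X$ on which $P_X$ is constant.*

*Proof.* Let $Y$ be any finitely generated subsystem. The map $P_Y$ has finitely many fibres on $Y$, and $G_Y$ permutes them. Let $G_Y^0$ be the kernel of this permutation action. Since $\tau_a$ fixes $P_Ya$, each fibre $B$ is a system. Call $B$ *wild* if $G_B$ is not locally finite.

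Let $L_Y$ be the normal subgroup generated by the groups $G_B$ with $B$ not wild. We claim that it is locally finite. The corresponding groups $G_B\cap G_Y^0$ are locally finite and normal in $G_Y^0$. So their product $Q$ is locally finite, and it is normal in $G_Y$. The group $L_Y/Q$ is generated by a finite normal set of involutions, and so is finite. This proves the claim. In particular, if $Y$ is infinite it has a wild fibre.

Among all wild fibres of all finitely generated subsystems, choose $B$ whose image $x$ has largest norm. This is possible because $|x|^2\in\mathcal S$. As $B$ is wild, it contains an infinite finitely generated system $Z$.

The group $G_Z$ fixes $x$, so $(P_Za,x)=(a,x)=|x|^2$ for $a\in Z$. Thus either $P_Za=x$ or $|P_Za|>|x|$. By maximality, the only wild fibre of $Z$ is $X=\{a\in Z:P_Za=x\}$.

Now $G_X$ is normal in $G_Z$, and $G_Z=G_XL_Z$. So $G_Z/G_X$ is finitely generated and locally finite, hence finite. It follows that $X$ is finitely generated and $P_X=P_Z$. It is infinite because it is wild. ∎

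For the rest of this section fix such an $X$, and put
$$G=G_X,\qquad x=P_Xa\quad(a\in X),\qquad s=|x|^2=(a,x).$$
The vector $x$ is fixed by $G$, and $s\in\mathcal S\setminus\{1\}$. Choose $g_k\in G$ converging weakly to $P_X$ on the closed span of $X$.

Call a sequence $b_k\in X$ *generic* if it converges weakly to $x$. Then for each $a\in X$ we have $(a,b_k)=s$ for all large $k$. For every $b\in X$, the sequences $g_kb$ and $g_k^{-1}b$ are generic. In particular, all $G$-orbits on $X$ are infinite, and $x$ is a limit point.

### 4.2. Three lemmas

**Lemma 3.** *Let $\Gamma$ be a $G$-invariant graph on $X$ with valency at most $\Delta<\infty$. Let $D\subseteq G$ be a normal set of elements of order at most 6. Suppose there are $b_k\in X$ such that, for each $\rho\in D$, the axis $\rho b_k$ is adjacent to $b_k$ for all large $k$. Then $\langle D\rangle$ has infinite index in $G$.*

*Proof.* Let $\beta=(b_k)$ in a nonprincipal ultrapower of $\Gamma$. Since $D$ is normal, each point of $G\beta$ has at most $\Delta$ images under $D$. So as $\rho$ ranges over $D$, the sequence $(\rho\beta,\dots,\rho^6\beta)$ takes at most $\Delta^6$ values.

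In a product of more than $6\Delta^6$ elements of $D$, six factors have the same sequence. They move $\beta$ around the same cycle, of length $r\le6$. Move $r$ of them to the right end of the product, conjugating the factors they pass. Their product fixes $\beta$, so they can be deleted without changing the image of $\beta$. Hence $\langle D\rangle\beta$ is finite.

If $\langle D\rangle$ had finite index, it would be finitely generated. By Łoś's theorem some $b_k$ would have a finite $\langle D\rangle$-orbit, and hence a finite $G$-orbit. This is impossible. ∎

**Lemma 4.** *Suppose $X$ has a limit point $y$ with $|y|^2=\frac18$. Then $y$ is a weak limit of axes $a_i\in X$, pairwise of type $2A$, whose third axes $d_{ij}$ satisfy $(d_{ij},a_l)=\frac18$ for distinct $i,j,l$. Moreover $a_iy=\frac18a_i$.*

*Proof.* Choose $a_i$ converging weakly to $y$, pairwise of type $2A$. The number $(d_{ij},a_l)=\frac14-8(a_ia_j,a_l)$ is symmetric in $i,j,l$. It lies in $\{0,\frac18,1\}$, because $\tau_{a_l}$ fixes $d_{ij}$. By Ramsey's theorem we may assume that it is a constant $\delta$. As the $a_l$ are distinct, $\delta\ne1$.

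Suppose $\delta=0$. Then $d_{12}a_3=0$, and so $(d_{12},d_{34})=0$. Thus the axes $d_{2i-1,2i}$ are orthonormal. By Bessel's inequality and the finiteness of $\mathcal S$, one of them is orthogonal to a finite generating set of $X$. It is then fixed by $G$, so it is orthogonal to all of $X$. This contradicts $(d_{ij},a_i)=\frac18$.

So $\delta=\frac18$. For fixed $i$, the distinct axes $d_{ij}$ converge weakly to $y'=a_i+y-8a_iy$. We have $|y'|^2\le\frac18$ and $(y',y)=\frac18$. Hence $y'=y$. ∎

The configuration of Lemma 4 will be excluded separately for Theorems B and C. For now assume:

**(†)** *$X$ has no limit point of squared norm $\frac18$.*

Let $\mu$ be the largest squared norm of a limit point. Then $s\le\mu\le\frac{13}{256}$. Call a pair $a,b\in X$ *close* if $|(a,b)-s|>\mu-s$.

**Lemma 5.** *The group $G$ has finitely many orbits on close pairs. For each close pair, at least one of the stabiliser orbits $G_ab$ and $G_ba$ is finite.*

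*Proof.* Write $\bar a=a-x$, so that $(\bar a,\bar b)=(a,b)-s$. If $w\in\Sigma$ and $wa$ is a limit point, then $|w\bar a|^2\le\mu-s$.

Suppose there are infinitely many orbits. Then there are close pairs $(a,h_ib)$ in distinct orbits, with $a,b$ fixed and $h_i\in G$. The $h_ib$ are distinct, and so are the $h_i^{-1}a$. A subsequential weak limit $w$ of the $h_i$ satisfies
$$|(\bar a,w\bar b)|>\mu-s\ge|w^*\bar a|\,|w\bar b|,$$
contrary to (2).

Next suppose $G_ab$ is infinite. Take $w$ in the weak closure of $G_a$ such that $wb$ is a limit point. The projection $f=w^*w$ fixes $\bar a$, and $|f\bar b|^2\le\mu-s$. If $G_ba$ is also infinite, we likewise get a projection $f'$ fixing $\bar b$ with $|f'\bar a|^2\le\mu-s$. Since $f$ and $f'$ commute,
$$|(\bar a,\bar b)|=|(f\bar a,f'\bar b)|=|(f'\bar a,f\bar b)|\le\mu-s.$$
So the pair is not close. ∎

### 4.3. The generic type

**Proposition 6.** *Assume (†). Then one of the following holds.*

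1. *$s=\frac3{128}$.*
2. *$s=\frac1{64}$, and there are $a,b\in X$ such that $(a,g_kb)$ has type $3C$ for infinitely many $k$.*

*Proof.* Fix $b\in X$ and put $b_k=g_kb$. We exclude the other possibilities.

**Case $s=0$.** For large $k$, the axis $b_k$ is orthogonal to a finite generating set of $X$. So it is fixed by $G$, a contradiction.

**Case $s=\frac1{32}$, or $s=\frac1{64}$ with alternative 2 false.** Let $\Gamma$ consist of the close pairs that are interchanged by some element of $G$. By Lemma 5 it has bounded valency.

For each $a\in X$, the pair $(a,b_k)$ eventually has type $4A$, respectively $4B$. So $(b_k,\tau_ab_k)$ has type $2B$, respectively $2A$. This pair is close, since $8>13-8$ and $32-4>13-4$. It is interchanged by $\tau_a$. This contradicts Lemma 3 with $D=\{\tau_a:a\in X\}$.

**Case $s=\frac5{256}$.** Fix $a_0\in X$ and put $a_1=b_k$. For large $k$ these have type $6A$, with further axes $a_i$ depending on $k$. The pair $(a_0,a_3)$ has type $2A$, so it is close, and $\tau_{a_2}$ maps it to $(a_4,a_1)$. Passing to a subsequence, we may assume that all these pairs lie in one $G$-orbit.

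By Lemma 5, either $a_3$ or $g_k^{-1}a_4$ takes only finitely many values. In the first case $(a_3,a_1)=s$ for large $k$. In the second case $a_4$ is generic, so $(a_0,a_4)=s$ for large $k$. Both are impossible, since these pairs have type $3A$.

**Case $s=\frac{13}{256}$.** Here $\mu=s$. A limit point $y$ satisfies $(y,x)=s$ and $|y|^2\le s$, so $y=x$. Thus every sequence of distinct axes in $X$ is generic. It follows that the graph $\Gamma$ joining distinct axes not of type $3A$ has bounded valency.

Let $D$ consist of the products $\tau_a\tau_{a'}$ with $a,a'$ adjacent. For large $k$,
$$(b_k,\tau_a\tau_{a'}b_k)=(\tau_ab_k,\tau_{a'}b_k)=(\tau_{b_k}a,\tau_{b_k}a')=(a,a').$$
So Lemma 3 applies, and $G/\langle D\rangle$ is infinite. But in this quotient every product $\tau_a\tau_{a'}$ has order dividing 3. The quotient is therefore trivial or a finitely generated 3-transposition group, and such groups are finite [CH]. ∎

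### 4.4. Proof of Theorem C

Take $\mathcal A=\{a_t:t\in T\}$. If the group is not locally finite, Proposition 2 gives a system $X$ as above.

Suppose (†) fails, and take $a_i=a_{t_i}$ as in Lemma 4. The automorphism $\sigma_{a_1}$ maps $d_{23}$ to the third axis of $(d_{12},d_{13})$. By (R1), this axis is indexed by $t_1t_2\cdot t_1t_3=t_2t_3$. So $\sigma_{a_1}d_{23}=d_{23}$, which is impossible because $(a_1,d_{23})$ has type $2A$.

Thus (†) holds. By Proposition 6, some axis lies in infinitely many pairs of type $5A$ or $3C$, contrary to the hypothesis. ∎

## 5. Proof of Theorem B

### 5.1. Positivity in weight four

Norton's inequality comes from positivity of the form on $U_3$. To exclude the remaining cases we use $U_4$, in the spirit of Matsuo's trace formulae [Ma].

**Lemma 7.** *If $U$ has moonshine type, then*
$$\kappa(u,v)=\tfrac18(u,v)^2+|uv|^2+\tfrac1{10}(u^2,v^2)$$
*is a positive semidefinite kernel on $U_2$.*

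*Proof.* Write $u_n=u_{(n+1)}$ and $u*v=u_0v=4uv$. The adjoint of $u_n$ is $u_{-n}$. Since $U_1=0$, the commutator formula gives
$$[u_2,v_{-2}]=[u_0,v_0]+2(u*v)_0+(u,v).$$
Therefore
$$(u_{-2}u,v_{-2}v)=2(u,v)^2+|u*v|^2+(u*u,v*v).$$
Also $L_1^2u_{-2}u=6\,u*u$, and $L_1^2L_{-1}^2$ acts as $40$ on $U_2$. Put $\Lambda(u)=u_{-2}u-\frac3{20}L_{-1}^2(u*u)$. Then
$$(\Lambda(u),\Lambda(v))=2(u,v)^2+|u*v|^2+\tfrac1{10}(u*u,v*v)=16\,\kappa(u,v).\qquad∎$$

### 5.2. Passing to a limit

Suppose Theorem B fails for some $n$. Each $U_2$ has only finitely many axes, since they are uniformly separated unit vectors. By Dicman's lemma, there are VOAs $U^k$ of moonshine type in which $n$ axes generate finite systems of size tending to infinity.

The products on the spaces $U_2^k$ are uniformly bounded. Indeed, at a maximum of $(u,u^2)$ on the unit sphere we have $u^2=\lambda u$, where $\lambda$ is the maximum value. If $\lambda>0$, then $u/\lambda$ is idempotent, so $\lambda\le1$. Polarisation now gives an absolute bound.

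So the Hilbert space ultraproduct $A$ of the $U_2^k$, along a nonprincipal ultrafilter, is a commutative algebra with bounded product and associative form. The kernel $\kappa$ is positive semidefinite on $A$.

Let $\mathcal A$ consist of the classes of sequences of axes. It satisfies the assumptions of §4, because every idempotent of norm 1 in $U^k_2$ is an axis. Two such sequences have the same class only if they agree for almost all $k$. Hence the $n$ given sequences generate an infinite system. Choose $X,G,x,s,g_k$ for it as in §4.1.

Suppose $y\in A$ is a weak limit of axes from the set
$$E_y=\{a\in\mathcal A:ay=\eta a\},\qquad\text{where }\eta=|y|^2>0.$$
Then $y^2=\eta y$. For $a\in E_y$ we have
$$(a,y)=\eta,\qquad\kappa(a,y)=\tfrac{49}{40}\eta^2,\qquad\kappa(y,y)=\tfrac1{40}\eta^2(5+44\eta).$$
Taking the Schur complement of $\kappa(y,y)$ shows that
$$\kappa'(a,b)=\kappa(a,b)-\frac{2401\,\eta^2}{40(5+44\eta)}\quad\text{is positive semidefinite on }E_y.\tag3$$

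If $a,b$ are axes with $(a,b)=\eta$ and $(b,\tau_ab)=r$, decomposing $b$ into eigenvectors of $a$ gives
$$|ab|^2=\tfrac14\eta+\tfrac34\eta^2-\tfrac7{2048}(1-r).$$
Hence $\kappa(a,b)=\frac78\eta^2+\frac7{20}\eta-\frac7{2048}(1-r)$. The resulting values of $\kappa'$ are as follows.

| type | $\eta$ | $r$ | $10^6\,\kappa'(a,b)$, to the nearest integer |
|---|---|---|---|
| 2A | 1/8 | 1 | −31901 |
| 5A | 3/128 | 3/128 | −121 |
| 3C | 1/64 | 1/64 | −259 |
| 4B | 1/64 | 1/8 | +115 |

A bounded positive semidefinite kernel cannot take a fixed negative value on all distinct pairs from an infinite set. So the first row excludes the configuration of Lemma 4, and (†) holds. It remains to exclude the two alternatives of Proposition 6.

### 5.3. The case $3C$

Pass to a subsequence on which $(a,g_kb)$ has type $3C$. Taking weak limits in
$$a\cdot g_kb=\tfrac1{64}(a+g_kb-\tau_ag_kb)$$
gives $ax=\frac1{64}a$. Using $g_k^{-1}a$ in the same way gives $bx=\frac1{64}b$. So $Ga\cup Gb\subseteq E_x$.

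By (3), there is an equivariant map $c\mapsto\hat c$ from $Ga\cup Gb$ to a Hilbert space such that $(\hat c,\hat d)=\kappa'(c,d)$. These inner products take finitely many values, so Lemma 1 applies. Let $w$ be a subsequential weak limit of the $g_k$ on the closed span of the vectors $\hat c$.

For fixed $k$ and large $l$, the pair $(g_kb,g_lb)$ has inner product $\frac1{64}$, so its type is $3C$ or $4B$. Hence
$$|w\hat b|^2=\lim_k\lim_l\kappa'(g_kb,g_lb)<116\cdot10^{-6}.$$
The same bound holds for $|w^*\hat a|^2$. But $|(\hat a,w\hat b)|>258\cdot10^{-6}$. This contradicts (2).

### 5.4. The case $5A$

Now $s=\frac3{128}$, and $X$ contains infinitely many axes that are pairwise of type $5A$. By (3) and the table, it suffices to prove that $ax=sa$ for all $a\in X$. We do this by counting in the finite systems.

Let $F$ be a finite generating set of $X$, and represent each $a\in F$ by a sequence of axes $a^{(k)}\in U_2^k$. Let $Y_k$ be the finite system generated by the $a^{(k)}$. Let $Y\supseteq X$ be the ultraproduct of the $Y_k$. The normalised counting measures give a $G$-invariant finitely additive probability measure $\nu$ on the internal subsets of $Y$.

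**Step 1: $(b,x)=s$ for all $b\in Y$.** Write $x=(x_k)$. Since $x$ is a weak limit of axes, $(b,x)\in\mathcal S$ for every $b\in\mathcal A$. So for almost all $k$:

- $(b,x_k)$ is within $10^{-3}$ of $\mathcal S$ for every axis $b$ of $U_2^k$;
- for each $a\in F$, we have $|\tau_{a^{(k)}}x_k-x_k|<10^{-3}$ and $|(a^{(k)},x_k)-s|<10^{-3}$.

Distinct elements of $\mathcal S$ differ by at least $\frac1{256}>3\cdot10^{-3}$. Thus the element of $\mathcal S$ nearest to $(b,x_k)$ does not change when a generator $\tau_{a^{(k)}}$ is applied to $b$. It therefore equals $s$ throughout $Y_k$.

**Step 2: for $a\in X$, the set $B_a=\{b\in Y:(a,b)\ne s\}$ has measure zero.** The orbit $Ga$ contains axes $a_1,a_2,\dots$ with pairwise inner product $s$. The vectors $a_i-x$ are orthogonal and have norm at most 1. By Step 1, $|(a_i-x,b)|\ge\frac1{256}$ for $b\in B_{a_i}$. By Bessel's inequality, each $b$ lies in at most $256^2$ of the sets $B_{a_i}$. These sets all have measure $\nu(B_a)$, so that measure is zero.

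**Step 3: $x$ is the barycentre.** Let $z_k$ be the average of $Y_k$, and put $z=(z_k)$. Step 1 gives $(z,x)=s$, and Step 2 gives $(z,a)=s$ for $a\in F$. Each $z_k$ is invariant under $G_{Y_k}$, and every element of $Y_k$ is conjugate to some $a^{(k)}$. Hence $|z|^2=s$, and so $z=x$.

Finally, let $a=(a^{(k)})\in X$. The axes of $Y_k$ having type $5A$ with $a^{(k)}$ fall into disjoint quadruples, each consisting of the other four axes of a dihedral algebra. Multiplying the sum of a quadruple by $a^{(k)}$ gives $\frac3{32}a^{(k)}=4s\,a^{(k)}$. By Step 2, the remaining axes form a vanishing proportion of $Y_k$. Therefore $ax=az=sa$.

This is the required contradiction, and Theorem B is proved. ∎
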